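\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\td}{\widetilde{d}}
\DeclareMathOperator{\Int}{Int}

\title[Markovian actions and Anosov flows]{A short proof that strong Markovian actions come from Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
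B\'eguin and Iakovoglou proved that an orientation preserving strong Markovian action on a bifoliated plane $\cP$ comes from a topological Anosov flow, and that a strong Markovian family satisfying a corner condition lifts to a reduced Markov partition. We give a short proof that starts from the axioms. An explicit sum attaches a time function to every rectangle. These functions define an action on $\cP\times\RR$, the flow is translation in the second factor, and the Markov partition is formed by their graphs. The proof needs neither the corner condition nor any orientability hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Lift an Anosov flow on a closed $3$-manifold $M$ to the universal cover. Barbot \cite{Barbot} and Fenley \cite{Fenley} showed that the space of lifted orbits is a plane, on which the stable and unstable foliations induce two transverse foliations by lines. The group $\pi_1(M)$ acts on this \emph{bifoliated plane}, and the action remembers the flow up to orbit equivalence \cite{Barbot}. This leads to the reconstruction problem.

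\begin{ques}
Which group actions on bifoliated planes are obtained in this way?
\end{ques}

A Markov partition of the flow leaves a trace in the plane. It is an invariant family of rectangles, finite modulo the group, in which overlapping rectangles cross each other and every point is cut out by a bi-infinite sequence of crossing rectangles. Iakovoglou \cite{Iak25,Iak26} turned these properties into the axioms of a \emph{strong Markovian family}, recalled in Definition~\ref{d.family}.

\begin{defi}
A \emph{strong Markovian action} is a faithful action of a countable torsion-free group by homeomorphisms of a bifoliated plane that preserves each of the two foliations and a strong Markovian family.
\end{defi}

Our purpose is to give a short proof of the following result.

\begin{theorem}\label{t.main}
Let $\rho$ be a strong Markovian action of $G$ on $(\cP,\cF^s,\cF^u)$, preserving a strong Markovian family $\cR$. There are a closed $3$-manifold $M$, a topological Anosov flow $\Phi$ on $M$ and a reduced Markov partition $\cM$ of $\Phi$ with the following properties.
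\begin{enumerate}
\item There is a homeomorphism $h$ from $\cP$ to the bifoliated plane $(\cP_\Phi,\cF^s_\Phi,\cF^u_\Phi)$ of $\Phi$ with $h(\cF^{s})=\cF^{s}_\Phi$ and $h(\cF^{u})=\cF^{u}_\Phi$.
\item There is an isomorphism $\alpha:G\to\pi_1(M)$ with $h\circ\rho(g)=\rho_\Phi(\alpha(g))\circ h$ for all $g\in G$, where $\rho_\Phi$ is the action of $\pi_1(M)$ on $\cP_\Phi$.
\item The lifts to $\widetilde M$ of the rectangles of $\cM$ project to the family $h(\cR)$.
\end{enumerate}
The manifold $M$ is orientable if and only if $\rho$ preserves the orientation of $\cP$.
\end{theorem}

This is the main theorem of B\'eguin and Iakovoglou \cite[Theorem~1.5]{BI}, with two of its hypotheses removed. They assume that $\rho$ preserves orientation and that $\cR$ satisfies the \emph{corner condition}: a point on the boundary of a rectangle of $\cR$ with non-trivial stabilizer is a corner of that rectangle.

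Two definitions of \cite{BI} are taken here in the form in which the proofs of that paper use them. The return axiom applies to every rectangle containing a given germ (Remark~\ref{r.return}). The conditions defining a Markov partition are imposed on its lift to $\widetilde M$, so that the boundary of a rectangle may touch itself in $M$ (Remark~\ref{r.lifts}).

The proof has three steps. First, a pigeonhole argument shows that only finitely many elements of $G$ send a given open set into a given compact set. Second, this finiteness allows us to compare two rectangles $A,B$ at a common point $x$, by a weighted count of the rectangles of $\cR$ near $x$ whose width lies between those of $A$ and $B$. The count has the form $\tau_B(x)-\tau_A(x)$ for continuous functions $\tau_A,\tau_B$. Third, we let $G$ act on $\cP\times\RR$ so that it permutes the graphs of these functions. Over each point, the graphs of the rectangles of $\cR$ are then stacked in the order in which the rectangles cross. This gives cocompactness, properness and the Markov property.

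Let us compare this with earlier work. The proof in \cite{BI} uses the space $W^+$ of positively oriented stable segments. That space was suggested by Marty, and appears in the reconstruction theorems of Barthelm\'e, Fenley and Mann \cite{BFM} and of Baik, Wu and Zhao \cite{BWZ}. Working with it requires an invariant orientation of $\cF^s$. The argument of \cite{BI} also relies on the study of periodic leaves in \cite{Iak26}. It needs an auxiliary ``big brother'' for each rectangle, an induction to separate the lifted rectangles, and a second construction when the orientations of the foliations are not preserved. None of these steps occurs below. Mann and Taylor \cite{MT} characterize orbit space actions by a different list of properties, for actions that are transitive or preserve leafwise orientations. They allow singular foliations, which we do not, and their statements do not concern the lifting of a given Markovian family.

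Several of our ingredients have precedents. Lemma~\ref{l.free} is due to Iakovoglou \cite{Iak26}, and we include a proof. Lemma~\ref{l.width} is a version of the properness of the action on $W^+$ \cite[Proposition~3.3]{BI}, with a different proof. Finite covers by predecessors and successors are also the source of compactness in \cite{MT}. Building a flow from a real cocycle over its orbit space is standard for hyperbolic groups \cite{Mineyev,Tanaka}. Obtaining a cocycle as the finite difference of two infinite counts imitates the transfer character of a commensurated subset \cite{Cornulier}. Apart from Ramsey's theorem and basic facts on foliations of the plane, the only outside result we use is that closed topological $3$-manifolds admit smooth structures.

\section{Preliminaries}

\subsection{Rectangles in a bifoliated plane}

Let $\cF^s,\cF^u$ be transverse non-singular $C^0$ foliations of a plane $\cP$. We use the following classical facts (see \cite{HR} and \cite[Proposition~2.4]{BI}): both foliations are orientable, their leaves are properly embedded lines, and a leaf of $\cF^s$ meets a leaf of $\cF^u$ at most once.

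The two leaves through a point $x$ cut $\cP$ into four pieces, whose closures are the \emph{quadrants} of $x$. A \emph{germ} of a quadrant $Q$ is a neighborhood of $x$ in $Q$.

A \emph{rectangle} is a set $B\subset\cP$ that admits \emph{coordinates}, that is, a homeomorphism onto a product of two non-degenerate compact intervals making $\cF^s$ horizontal and $\cF^u$ vertical. We write $B^s(x)$ and $B^u(x)$ for the horizontal and vertical leaves of $B$ through $x\in B$. The horizontal sides of $B$ form $\partial^sB$, and its vertical sides form $\partial^uB$.

\begin{lemm}\label{l.product}
\begin{enumerate}
\item If $A,B$ are rectangles and $x\in A\cap B$, then in the coordinates of either one, $A\cap B$ is the product of the possibly degenerate segments $A^s(x)\cap B^s(x)$ and $A^u(x)\cap B^u(x)$.
\item Every rectangle, and every segment of a leaf, lies in the interior of a rectangle.
\end{enumerate}
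\end{lemm}

\begin{proof}
Transverse leaves meet at most once. Hence a point $z$ is in $A$ exactly when $\cF^u(z)$ meets $A^s(x)$ and $\cF^s(z)$ meets $A^u(x)$. The same holds for $B$, which gives (1). For the same reason, the local homeomorphism $z\mapsto(\cF^u(z),\cF^s(z))$ is an open embedding of $\cP$ into the product of the leaf spaces. Rectangles and segments correspond to products of compact arcs or points, so (2) follows from the tube lemma.
\end{proof}

When $A$ is equipped with coordinates, $w^s_A(B)$ and $w^u_A(B)$ denote the width and the height of $A\cap B$ measured in $A$. Both are $0$ if $A\cap B=\emptyset$.

\subsection{Anosov flows and their Markov partitions}

\begin{defi}\label{d.anosov}
A non-singular continuous flow $\Phi$ on a closed smooth $3$-manifold $M$ is \emph{topologically Anosov} if the following holds for every Riemannian distance $d$. Here $\theta$ denotes an increasing homeomorphism of $\RR$.
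\begin{enumerate}
\item There are transverse codimension one $C^0$ foliations $F^s,F^u$ whose leaves are invariant under $\Phi$.
\item If $q\in F^s(p)$ (resp.\ $q\in F^u(p)$), then for some $\theta$ we have $d(\Phi^tp,\Phi^{\theta(t)}q)\to0$ as $t\to+\infty$ (resp.\ $t\to-\infty$).
\item There are $\eta,\epsilon>0$ such that, if $q\in F^s(p)\cup F^u(p)$, $\theta(0)=0$ and $d(\Phi^tp,\Phi^{\theta(t)}q)<\eta$ for all $t$, then $q=\Phi^sp$ for some $|s|<\epsilon$.
\end{enumerate}
\end{defi}

Let $\tPhi$ be the lifted flow on $\widetilde M$. Its orbit space $\cP_\Phi$, with the foliations induced by $F^s$ and $F^u$, is the \emph{bifoliated plane of $\Phi$}. The deck group acts on it by $\rho_\Phi$. A \emph{transverse rectangle} in $\widetilde M$ is the image of a continuous section of $\widetilde M\to\cP_\Phi$ over a rectangle. Its interior and its boundaries $\partial^s,\partial^u$ are the parts lying over those of the rectangle.

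\begin{defi}\label{d.partition}
Let $\widetilde\cM$ be a family of transverse rectangles in $\widetilde M$ that the deck group permutes freely, with finitely many orbits. Its projection $\cM$ to $M$ is a \emph{reduced Markov partition}, with lift $\widetilde\cM$, if:
\begin{enumerate}[label=(M\arabic*)]
\item distinct elements of $\widetilde\cM$ have disjoint interiors;
\item for some $D>0$, every orbit segment of length $D$ meets an element of $\widetilde\cM$;
\item for $X,Y\in\widetilde\cM$, neither the strictly positive orbit of $\partial^sX$ nor the strictly negative orbit of $\partial^uX$ meets $\Int Y$;
\item for distinct $X,Y\in\widetilde\cM$, there is no continuous function $f:X\to\RR$ with $\tPhi^{f(p)}p\in Y$ for all $p\in X$.
\end{enumerate}
\end{defi}

\begin{rema}\label{r.lifts}
These are the conditions of \cite[Definition~2.10]{BI}, written in $\widetilde M$, which is where \cite[Propositions~5.1 and~6.2]{BI} verify them. They imply that the interiors of the rectangles embed disjointly in $M$. The boundary of a rectangle may touch itself in $M$, just as it may touch the boundary of another rectangle. The wording of \cite[Definition~2.9]{BI} asks for closed disks embedded in $M$, but such self-contacts are not excluded by the proof given there. We do not claim to exclude them either.
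\end{rema}

\subsection{Strong Markovian families}

For rectangles $R,S$, we write $R\prec S$ if their interiors meet and
\begin{equation}\label{e.cross}
R^s(x)\subsetneq S^s(x)\quad\text{and}\quad S^u(x)\subsetneq R^u(x)\qquad\text{for all }x\in R\cap S.
\end{equation}
Equivalently, $R\cap S$ is a non-trivial horizontal subrectangle of $R$ and a non-trivial vertical subrectangle of $S$. Within a family $\cR$, we then call $R$ a \emph{predecessor} of $S$, and $S$ a \emph{successor} of $R$.

\begin{defi}\label{d.family}
Let $G$ act on $\cP$, preserving $\cF^s$ and $\cF^u$. A $G$-invariant set $\cR$ of rectangles is a \emph{strong Markovian family} if it satisfies the following axioms.
\begin{enumerate}[label=(A\arabic*)]
\item (Finiteness) The set $\cR/G$ is finite.
\item (Markovian intersection) If $R,S\in\cR$ are distinct and their interiors meet, then $R\prec S$ or $S\prec R$.
\item (Strong finite return time) For every quadrant $Q$ of every point, some $R\in\cR$ contains a germ of $Q$. Each such $R$ has a predecessor and a successor containing a germ of $Q$.
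\item (Expansivity) If $R_0\succ R_1\succ\cdots$ (resp.\ $R_0\prec R_1\prec\cdots$) in $\cR$, then $\bigcap_nR_n$ is a vertical (resp.\ horizontal) leaf of $R_0$.
\end{enumerate}
\end{defi}

\begin{rema}\label{r.return}
The wording of (A3) in \cite[Definition~2.14]{BI} mentions just one rectangle $R$ for each germ. The axiom is however applied repeatedly, starting from an arbitrary $R$; see \cite[Lemma~2.16]{BI} and the proof of \cite[Lemma~3.3]{Iak26}. This reading is necessary. Otherwise the three tilings of $\RR^2$ by $1\times4$, $2\times2$ and $4\times1$ rectangles would qualify, for the translation group $4\ZZ^2$.
\end{rema}

From now on $\rho$ and $\cR$ are as in Theorem~\ref{t.main}, and we write $gx$ for $\rho(g)(x)$. The axioms are unchanged if we exchange the two foliations and reverse $\prec$.

\section{From the action to a closed $3$-manifold}

\subsection{Finiteness properties}

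\begin{lemm}\label{l.cover}
Every compact subset of $\cP$ is covered by finitely many elements of $\cR$. Every $R\in\cR$ is covered by finitely many of its successors, and by finitely many of its predecessors.
\end{lemm}

\begin{proof}
Germs of the four quadrants of $x$ form a neighborhood of $x$. If $x\in R$, germs of those quadrants that have a germ in $R$ cover a neighborhood of $x$ in $R$. Now apply (A3) and compactness.
\end{proof}

\begin{lemm}\label{l.open}
A non-empty open set is contained in only finitely many elements of $\cR$.
\end{lemm}

\begin{proof}
Any two such elements are comparable by (A2). If there were infinitely many, Ramsey's theorem would give a monotone sequence of them. By (A4), its intersection would have empty interior.
\end{proof}

\begin{lemm}\label{l.free}
The group $G$ acts freely on $\cR$.
\end{lemm}

\begin{proof}
Suppose that $g$ preserves an element of $\cR$. Since $G$ is torsion-free, we may replace $g$ by $g^2$, and so assume that $g$ preserves the orientations of both foliations.

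\smallskip
\emph{(a) If $S\in\cR$ and $gS=S$, then $g$ is the identity on $S$.}
In coordinates $S=[0,1]^2$, we have $g=(f_1,f_2)$ with $f_1,f_2$ increasing. Suppose that $(a,b)$ is a component of $\{f_1\neq\mathrm{id}\}$. Inverting $g$ if necessary, assume that $f_1(t)<t$ on $(a,b)$. Iterate (A3) in the lower left quadrant of the point $(b,1)$. By (A4), we reach $T\in\cR$ with $T\cap S=[c,d]\times[0,1]$ and $a<c<b\le d$. The rectangles $g^nT$, $n\ge0$, are distinct and all contain $[c,b]\times[0,1]$, contrary to Lemma~\ref{l.open}. So $f_1=\mathrm{id}$, and symmetrically $f_2=\mathrm{id}$.

\smallskip
\emph{(b) If $g$ fixes pointwise a non-degenerate leaf segment $I\subset S\in\cR$, then $g$ is the identity on $S$.}
The map $g$ preserves each quadrant of a point of $I$, so the interiors of $S$ and $gS$ meet. If $gS\ne S$, then $(g^nS)_{n\in\ZZ}$ is monotone by (A2). By (A4) its intersection is at most a point, yet it contains $I$. So $gS=S$, and (a) applies.

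\smallskip
By (a), the interior $U$ of the fixed set of $g$ is non-empty. Let $x\in\overline U$, and choose elements of $\cR$ containing germs of the four quadrants of $x$. One of them meets $U$, and those chosen for adjacent quadrants share a segment. By (b), $g$ is the identity on all four, so $x\in U$. Hence $U=\cP$, and $g$ is trivial by faithfulness.
\end{proof}

\begin{lemm}\label{l.proper}
If $U\subset\cP$ has non-empty interior and $K\subset\cP$ is compact, then only finitely many $g\in G$ satisfy $gU\subset K$.
\end{lemm}

\begin{proof}
We may assume that $U$ is a rectangle, with coordinates $[0,1]^2$. Cover $K$ by $R_1,\dots,R_N\in\cR$. If $gU\subset K$, then the sets $U\cap g^{-1}R_i$ cover $U$, and they are products of intervals by Lemma~\ref{l.product}. One of them has area at least $1/N$, hence width and height at least $1/N$. It therefore contains a cell of the $2N\times2N$ grid of $U$. Lemma~\ref{l.open} leaves finitely many possibilities for this $g^{-1}R_i$, and Lemma~\ref{l.free} leaves finitely many for $g$.
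\end{proof}

For each $T\in\cR$, choose a rectangle $T^*$ with coordinates $[-5,5]^2$ in which $T=[-1,1]^2$. Choose also a continuous function $\varphi_T:\cP\to[0,1]$ that equals $1$ on $T$ and vanishes outside the square $[-2,2]^2$ of $T^*$. By Lemma~\ref{l.free}, we can make these choices on one rectangle of each orbit and transport them by $G$.

\begin{lemm}\label{l.width}
Let $B$ be a rectangle with coordinates and let $\epsilon>0$. Only finitely many $T\in\cR$ satisfy both $w^s_B(T^*)\ge\epsilon$ and $w^s_{T^*}(B)\ge\epsilon$. The same holds for $w^u$.
\end{lemm}

\begin{proof}
By (A1), it is enough to fix $B'=T^*$ and to show that only finitely many $g$ satisfy $w^s_B(gB')\ge\epsilon$ and $w^s_{B'}(g^{-1}B)\ge\epsilon$. Extend the coordinates of $B$ and $B'$ to rectangles $C$ and $C'$ that are larger by a margin $\epsilon$ on every side.

Given such a $g$, pick $x\in B\cap gB'$. An endpoint of $C^u(x)\cap(gC')^u(x)$ is an endpoint of one of these two segments. Suppose that it is an endpoint of $C^u(x)$. Then $C\cap gC'$ has both width and height at least $\epsilon$ in $C$. So it contains a cell $U$ of a fixed grid of $C$ of mesh less than $\epsilon/2$, and $g^{-1}U\subset C'$. By Lemma~\ref{l.proper}, this happens for finitely many $g$. In the other case, exchange $C$ with $C'$ and $g$ with $g^{-1}$. The statement for $w^u$ is symmetric.
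\end{proof}

\subsection{The time function of a rectangle}

For $T\in\cR$ and an arbitrary rectangle $B$, truncate the width of $B$ seen from $T$ by setting
\[
\lambda_T(B)=\min\bigl(3,\max(1,w^s_{T^*}(B))\bigr).
\]
For two rectangles $A,B$ and $x\in A\cap B$, define
\begin{equation}\label{e.delta}
\Delta_{A,B}(x)=\sum_{T\in\cR}\varphi_T(x)\bigl(\lambda_T(B)-\lambda_T(A)\bigr).
\end{equation}

\begin{lemm}\label{l.sum}
If the interiors of $A$ and $B$ meet, then all but finitely many terms of \eqref{e.delta} vanish identically on $A\cap B$.
\end{lemm}

\begin{proof}
By symmetry, it suffices to consider those $T$ with $\lambda_T(A)<\lambda_T(B)$ and $\varphi_T(x)>0$ for some $x\in A\cap B$. They satisfy $w^s_{T^*}(A)<3$ and $w^s_{T^*}(B)>1$. The point $x$ is at distance at least $3$ from the sides of $T^*$, so the first inequality forces $A^s(x)\subset T^*$. Hence $w^s_B(T^*)\ge w^s_B(A)>0$, for any fixed coordinates on $B$. Apply Lemma~\ref{l.width} with $\epsilon=\min(1,w^s_B(A))$.
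\end{proof}

\begin{prop}\label{p.time}
One can attach to every rectangle $B$ a continuous function $\tau_B:B\to\RR$ so that:
\begin{enumerate}[label=(T\arabic*)]
\item $\tau_{gB}(gx)-\tau_{gA}(gx)=\tau_B(x)-\tau_A(x)$ for all rectangles $A,B$, all $x\in A\cap B$ and all $g\in G$;
\item if $R,S\in\cR$ and $R\prec S$, then $\tau_R<\tau_S$ on $R\cap S$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a locally finite partition of unity $(\psi_j)$ on $\cP$, with each $\psi_j$ supported in the interior of a rectangle $A_j$. On $B$, set
\[
\tau_B=\sum_j\psi_j\,\Delta_{A_j,B}.
\]
If $\psi_j$ does not vanish identically on $B$, then the interiors of $A_j$ and $B$ meet. So $\tau_B$ is well defined and continuous by Lemma~\ref{l.sum}. Let $x\in A\cap B$. Whenever $\psi_j(x)>0$, we have $\Delta_{A_j,B}(x)-\Delta_{A_j,A}(x)=\Delta_{A,B}(x)$; in particular the last sum has finitely many non-zero terms. Therefore
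\[
\tau_B(x)-\tau_A(x)=\Delta_{A,B}(x).
\]
Property (T1) follows, since $\varphi_{gT}(gx)=\varphi_T(x)$ and $\lambda_{gT}(gB)=\lambda_T(B)$.

Let $R\prec S$ and $x\in R\cap S$. Since $R^s(x)\subset S^s(x)$, every term of $\Delta_{R,S}(x)$ is non-negative. The term $T=S$ is positive, because $\varphi_S(x)=1$ and $\lambda_S(R)<2=\lambda_S(S)$. This proves (T2).
\end{proof}

\begin{lemm}\label{l.chain}
There are constants $0<\delta<D$ with the following property. For every $x\in\cP$ and every quadrant $Q$ of $x$, there is a sequence $(R_n)_{n\in\ZZ}$ of elements of $\cR$, each containing a germ of $Q$, such that for all $n$
\[
R_n\prec R_{n+1}\qquad\text{and}\qquad\delta\le\tau_{R_{n+1}}(x)-\tau_{R_n}(x)\le D.
\]
\end{lemm}

We call such a sequence a \emph{chain at $x$}.

\begin{proof}
For each $R\in\cR$, select $G$-equivariantly a finite cover by successors and a finite cover by predecessors (Lemmas~\ref{l.cover} and~\ref{l.free}). By (A1), (T1), (T2) and compactness, there are $0<\delta<D$ such that $\delta\le|\tau_S-\tau_R|\le D$ on $R\cap S$ whenever $S$ is selected for $R$. Each cover meets $R$ in finitely many parallel closed strips. So if $R$ contains a germ of $Q$, then so does a member of each cover. Start from any $R_0$ containing a germ of $Q$, and proceed by induction in both directions.
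\end{proof}

\subsection{The action on $\cP\times\RR$}

Let $W=\cP\times\RR$, with the flow $\tPhi^t(x,s)=(x,s+t)$. Denote by $\widehat B\subset W$ the graph of $\tau_B$. For $g\in G$, $x\in\cP$ and $t\in\RR$, set
\begin{equation}\label{e.action}
g\bigl(x,\tau_B(x)+t\bigr)=\bigl(gx,\tau_{gB}(gx)+t\bigr),
\end{equation}
where $B$ is any rectangle containing $x$. By (T1), this does not depend on $B$, so it defines an action of $G$ on $W$. Taking $x\in\Int B$ shows that the action is by homeomorphisms. It covers $\rho$, commutes with $\tPhi$, and satisfies $g\widehat B=\widehat{gB}$.

\begin{prop}\label{p.manifold}
The action of $G$ on $W$ is cocompact, properly discontinuous and free.
\end{prop}

\begin{proof}
By Lemma~\ref{l.chain}, the compact sets $\tPhi^{[0,D]}(\widehat R)$, $R\in\cR$, cover $W$. They form finitely many orbits, so the action is cocompact.

We claim that the family $(\widehat R)_{R\in\cR}$ is locally finite. Fix $(x,t)\in W$. For each quadrant $Q$ of $x$, Lemma~\ref{l.chain} gives $S_Q,S'_Q\in\cR$ containing a germ of $Q$, with
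\[
\tau_{S_Q}<t-1\qquad\text{and}\qquad\tau_{S'_Q}>t+1
\]
at $x$. Choose an open neighborhood $U$ of $x$ such that, for each $Q$, the set $U\cap Q$ lies in $S_Q\cap S'_Q$ and both inequalities hold on it. Suppose that $\widehat R$ meets $U\times(t-1,t+1)$. By continuity, it does so above a point $y$ interior to $R$ and to some $Q$. Then $y$ is interior to $S_Q$ and $S'_Q$, and $\tau_{S_Q}(y)<\tau_R(y)<\tau_{S'_Q}(y)$. By (A2) and (T2), we get $S_Q\prec R\prec S'_Q$. By \eqref{e.cross} and Lemma~\ref{l.product}, $R$ then contains $S_Q\cap S'_Q$, which has non-empty interior. Lemma~\ref{l.open} proves the claim.

Now let $K\subset W$ be compact, and suppose that $p$ and $gp$ are in $K$. Choose $R\in\cR$ with $p\in\tPhi^{[0,D]}(\widehat R)$. Both $\widehat R$ and $\widehat{gR}$ meet the compact set $\tPhi^{[-D,0]}(K)$. By the claim there are finitely many possibilities for the pair $(R,gR)$, hence for $g$ by Lemma~\ref{l.free}. So the action is properly discontinuous. Point stabilizers are finite, hence trivial.
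\end{proof}

Thus $M=G\backslash W$ is a closed $3$-manifold with universal cover $W$ and deck group $G$. We give it a smooth structure, as is possible for every closed topological $3$-manifold (\cite{Moise}; see \cite[Section~3.10]{Thurston}). The flow $\tPhi$ descends to a non-singular flow $\Phi$ on $M$.

\section{From the action to an Anosov flow}

\begin{prop}\label{p.anosov}
The flow $\Phi$ is topologically Anosov. Its stable and unstable foliations lift to $\cF^s\times\RR$ and $\cF^u\times\RR$.
\end{prop}

\begin{proof}
These two foliations of $W$ are transverse, $G$-invariant and saturated by $\tPhi$. This gives Item~(1) of Definition~\ref{d.anosov}. Let $d$ be a Riemannian distance on $M$, and let $\td$ be the distance of the lifted metric on $W$. We will use two facts:
\begin{enumerate}[label=(U\arabic*)]
\item if $\td(p_n,q_n)\to0$, $(a_n)$ is bounded and $a_n-b_n\to0$, then $\td(\tPhi^{a_n}p_n,\tPhi^{b_n}q_n)\to0$;
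\item if $\td(p_n,\tPhi^{a_n}p_n)\to0$, then $a_n\to0$.
\end{enumerate}
Both are clear when $p_n$ stays in a compact set, and cocompactness reduces them to that case.

\medskip
\noindent\emph{Contraction along the leaves.}
Let $x\in\cP$ and $y\in\cF^s(x)$. Take a chain $(R_n)$ at $x$, and put $t_n=\tau_{R_n}(x)$ and $p_n=(x,t_n)$. Let $B$ be a rectangle containing $R_0^s(x)$ and $y$. For $n\ge0$ we have $R_0^s(x)\subset B\cap R_n^*$, so $w^s_B(R_n^*)$ is bounded away from $0$. By Lemma~\ref{l.width}, $w^s_{R_n^*}(B)\to0$ as $n\to+\infty$. Since $x\in R_n$, it follows that $y\in R_n^*$ for large $n$, and that the distance from $x$ to $y$ in the coordinates of $R_n^*$ tends to $0$.

Choose $g_n\in G$ so that $g_nR_n$ ranges over a finite set. The points $g_np_n=(g_nx,u_n)$ stay in a compact set, and by the previous paragraph their distance to $(g_ny,u_n)$ tends to $0$. Writing $q_n=(y,s_n)=g_n^{-1}(g_ny,u_n)$, we obtain $\td(p_n,q_n)\to0$.

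By (U1), the point $\tPhi^{t_{n+1}-t_n}q_n$ gets arbitrarily close to $p_{n+1}$, hence to $q_{n+1}$. So (U2) gives
\[
(s_{n+1}-s_n)-(t_{n+1}-t_n)\longrightarrow0.
\]
As $t_{n+1}-t_n\ge\delta$, there is an increasing homeomorphism $\theta$ of $\RR$ that maps $[t_n,t_{n+1}]$ affinely onto $[s_n,s_{n+1}]$ for all large $n$. Applying (U1) again, we get $\td\bigl((x,t),(y,\theta(t))\bigr)\to0$ as $t\to+\infty$. After a change of time origin on the two orbits, this is Item~(2) for stable leaves. For $y\in\cF^u(x)$, the same argument applies with $w^u$ and $n\to-\infty$, since $R_0^u(x)\subset R_n^u(x)$ for $n\le0$.

\medskip
\noindent\emph{Expansivity.}
We prove Item~(3) for arbitrary pairs of points and any $\epsilon>0$. Using (A1) and (U2), choose $\eta>0$ smaller than the injectivity radius of $M$ and such that:
\begin{itemize}
\item the $\eta$-neighborhood of $\widehat R$ lies in $R^*\times\RR$ for every $R\in\cR$;
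\item $\td(p,\tPhi^sp)<\eta$ implies $|s|<\epsilon$.
\end{itemize}
Suppose that two orbits of $\Phi$ stay $\eta$-close, after a reparametrization $\theta$ with $\theta(0)=0$. Lift the initial points to $p,q\in W$ with $\td(p,q)<\eta$. The function $\td(\tPhi^tp,\tPhi^{\theta(t)}q)$ is continuous and cannot take the value $\eta$, so it stays below $\eta$.

Let $x,y$ be the projections of $p,q$ to $\cP$, and let $(R_n)$ be a chain at $x$. The orbit of $p$ meets every $\widehat{R_n}$, so $y\in R_n^*$ for all $n$. Put $B=R_0^*$. For $n\le0$ we have $R_n^s(x)\subset B$, so $w^s_{R_n^*}(B)\ge2$. By Lemma~\ref{l.width}, $w^s_B(R_n^*)\to0$ as $n\to-\infty$. Since $x,y\in B\cap R_n^*$, these two points lie on the same vertical leaf of $B$. Symmetrically, letting $n\to+\infty$, they lie on the same horizontal leaf. Hence $x=y$, so $q=\tPhi^sp$ for some $s$, and $|s|<\epsilon$.
\end{proof}

\section{From the action to a Markov partition}

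\begin{prop}\label{p.markov}
The family $(\widehat R)_{R\in\cR}$ is the lift of a reduced Markov partition $\cM$ of $\Phi$.
\end{prop}

\begin{proof}
The graphs $\widehat R$ are transverse rectangles. The group $G$ permutes them freely, with finitely many orbits. Condition (M2) follows from Lemma~\ref{l.chain}.

Let $R\neq S$ be in $\cR$, and let $x\in R\cap\Int S$. The interiors of $R$ and $S$ meet, so $R\prec S$ or $S\prec R$. By (T2), $\tau_R(x)\neq\tau_S(x)$, which proves (M1).

If moreover $x\in\partial^sR$, then $x$ is an endpoint of $R^u(x)$ but not of $S^u(x)$, so \eqref{e.cross} excludes $R\prec S$. Hence $\tau_S(x)<\tau_R(x)$: the orbit over $x$ meets $\widehat S$ before it meets $\widehat R$. Symmetrically, if $x\in\partial^uR$, then $\tau_R(x)<\tau_S(x)$. This proves (M3) for distinct rectangles. For equal ones it is clear, since an orbit meets a graph at most once.

Finally, if $\widehat R$ can be pushed into $\widehat S$ along the flow, then $R\subset S$, and so $R=S$ by (A2). This is (M4).
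\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $M$, $\Phi$ and $\cM$ from Propositions~\ref{p.manifold}, \ref{p.anosov} and~\ref{p.markov}. Let $h(x)$ be the orbit $\{x\}\times\RR$, and let $\alpha$ identify $G$ with the deck group of $W\to M$. Item~(1) holds by Proposition~\ref{p.anosov}. Item~(2) holds because the action \eqref{e.action} covers $\rho$, and Item~(3) because $\widehat R$ projects onto $R$. Each $g\in G$ maps the lines $\{x\}\times\RR$ to one another by translations. It therefore preserves the orientation of $W$ exactly when it preserves that of $\cP$, which proves the last assertion.
\end{proof}

\end{document}
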